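\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nthm}{Theorem}[section]
\newtheorem{nlemma}[nthm]{Lemma}
\newtheorem{nprop}[nthm]{Proposition}
\newtheorem{assumptions}[nthm]{Assumptions}
\newtheorem{defi}[nthm]{Definition}
\newtheorem{remark}[nthm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\OC}{\mathcal{OC}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ga}{\gamma}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\qb}{\mathfrak{q}^{b,\gamma}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The relative cyclic open-closed map via angle forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
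\maketitle

\begin{abstract}
Hugtenburg proved that the relative cyclic open-closed map of a Lagrangian $L\subset X$ is a morphism of TE-structures. We give a short proof of this theorem, which does not assume the corresponding result for the absolute open-closed map. The required homotopy is obtained by inserting an angle form and an angle function into integrals over the usual moduli spaces of disks. It is verified by two applications of Stokes' theorem and one integration around the boundary circle. Moduli spaces with horocyclic constraints are not used, so the regularity assumptions on them can be dropped. We also give a short derivation of the conditional application to open Gromov-Witten invariants of Calabi-Yau varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

Mirror symmetry computes the rational curve counts of the quintic threefold from a variation of Hodge structures, and the disk counts of its real locus from an extension of that variation \cite{Can,MW,PSW}. Ganatra-Perutz-Sheridan \cite{GPS} explain how to deduce the first computation from homological mirror symmetry. The key point is that the cyclic open-closed map $\OC^-$ carries Getzler's connection on cyclic homology to the quantum connection. Hugtenburg \cite{H2} provides the corresponding mechanism for disks. He enlarges the cyclic complex by one generator attached to a Lagrangian $L$, and compares the result with the relative quantum cohomology of Solomon-Tukachinsky \cite{ST2}. The comparison uses the following language.

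\begin{defi}
A \emph{TE-structure} over $R$ is an $R[[u]]$-module with a flat connection, which has a pole at $u=0$ of order at most one along derivations of $R$, and of order at most two along $\partial_u$. A \emph{morphism} is an $R[[u]]$-linear map commuting with the connections. We impose no finiteness condition.
\end{defi}

We give a new proof of the main theorem of \cite{H2}.

\begin{nthm}[{\cite[Theorems 1.9 and 5.6]{H2}}]\label{thm:main}
Let $L\subset X$ be an oriented, relatively spin Lagrangian with a $U(\Lambda)$-local system, let $J$ satisfy Assumptions \ref{assumptions}, and let $(b,\ga)$ be a bounding pair of curvature $c\in R$. Write $A=CF^*(L,L)$. There is a morphism of TE-structures
\[
\OC^-_L: HC^-_*(A,L)\longrightarrow QH_*(X,L;R)[[u]].
\]
If $[L]=0$, the diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=small]
0\ar[r]&HC^-_*(A)\ar[r]\ar[d,"\OC^-"]&HC^-_*(A,L)\ar[r]\ar[d,"\OC^-_L"]&R[[u]]\ar[r]\ar[d,equal]&0\\
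0\ar[r]&QH_*(X;R)[[u]]\ar[r]&QH_*(X,L;R)[[u]]\ar[r]&R[[u]]\ar[r]&0
\end{tikzcd}
\end{equation}
commutes, where $R[[u]]$ has the connection $\nabla_v=v-\frac{v(c)}{u}$, $\nabla_{\partial_u}=\partial_u-\frac1{2u}+\frac{c}{u^2}$.
\end{nthm}

\begin{remark}
Assumptions \ref{assumptions} are the first four of the six regularity assumptions in \cite{H2}. We do not need the other two, nor the assumption that the bulk deformation includes the direction $c_1$. Remarks \ref{rem:sign} and \ref{rem:exact} discuss two misprints in \cite{H2} and the exactness of the rows of \eqref{eq:diagram}.
\end{remark}

The proof in \cite{H2} builds on the absolute case \cite{H1}, which follows a strategy of Ganatra-Perutz-Sheridan. One introduces moduli spaces of disks with three marked points on a horocycle, assumes that they are regular, and determines their oriented boundary. The resulting homotopy is corrected for the bounding cochain, modified again for the grading variable, and finally compared with the count of disks without boundary marked points. Since then, Ganatra-Sheridan \cite{GS} have proved the absolute statement for the relative Fukaya category, and Hirschi-Hugtenburg \cite{HH} have explained that global Kuranishi charts remove the regularity assumptions from the constructions of \cite{H1,H2}. We stay in the regular setting and change the argument.

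Place the interior input $\eta$ at the centre of the disk and the zeroth boundary point at $1$. Every other marked point $p$ then has an angle form $\theta_p$, which for boundary points has a primitive $f_p\in[0,1]$. Our homotopy is a sum of two terms, weighted by $\theta_p$ and $f_p$. The residue of $\theta_p$ at the centre gives the quantum product. The jump of $f_p$ from $1$ to $0$ gives Getzler's contraction operator. The fact that $\theta_p$ has integral one around the circle accounts for Connes' operator, and for the empty word it gives the relative term.

Weighting disk integrals by angle forms is an idea from deformation quantization \cite{Kon,Sho}. In that subject, Calaque-Rossi \cite{CR} and Cattaneo-Felder-Willwacher \cite{CFW} prove compatibility with cap products and with Getzler's connection. They confine an interior point to the radius ending at the zeroth boundary point, and $\theta_p$ can be seen as a rotational average of that constraint. The shape of the two identities in Proposition \ref{prop:homotopy} is the one used in \cite{H1}. The empty word appears as a cyclic chain in the work of Giterman-Solomon-Tukachinsky \cite{GST}.

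For completeness, we also reprove the application given in \cite{H2}.

\begin{nthm}[{\cite[Theorem 1.10]{H2}}]\label{thm:ogw}
Let $L$ be a null-homologous Lagrangian brane in a Calabi-Yau $n$-fold $X$. Suppose that the analogue of Theorem \ref{thm:main} holds for $Fuk(X)$, in the sense of Section \ref{sec:ogw}. Then $Fuk(X)$ and its object $L$ determine the one-point open Gromov-Witten invariants $OGW_{\star,0}$ on $H^{n-1}(X)$.
\end{nthm}

\subsection{Outline}
Sections \ref{sec:cyclic} and \ref{sec:quantum} recall the two TE-structures. Section \ref{sec:setup} lists the standard facts about moduli spaces that we use, and proves three lemmas about angles. Theorem \ref{thm:main} is proved in Section \ref{sec:oc}, and Theorem \ref{thm:ogw} in Section \ref{sec:ogw}.

\section{Relative cyclic homology}\label{sec:cyclic}

Let $\Lambda$ be the Novikov ring over $\CC$ in the variable $Q$, and let $R=\Lambda[e^{\pm1}][[t_1,t_2,\dots]]$, with $|e|=2$ and finitely many graded variables $t_i$. The Euler vector field is $E=e\partial_e+\frac12\sum|t_i|t_i\partial_{t_i}$. Derivations $v$ of $R$ are continuous and $\Lambda$-linear. Sums and tensor products are completed in $Q$ and the $t_i$.

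Let $A$ be an $A_\infty$-algebra on the module $A^*(L;R)$ of differential forms, with strict unit $\one$ and $\m_0=c\one$. Thus $\m_2(\one,x)=x=(-1)^{|x|}\m_2(x,\one)$. A derivation $v$ acts on coefficients, and we put $v(\m)=[v,\m]$.

\begin{notation}
Multilinear maps obey the Koszul rule, in which elements of $A$ have shifted parity $|x|-1$. Adjoin odd constants to $R$. Multiplying an input by a new odd constant changes its parity and loses no information. We therefore write and check formulae only when
\begin{center}
\emph{the inputs $x_i\in A$ are odd, and the derivation $v$ and the input forms on $X$ are even.}
\end{center}
All other cases are determined by linearity (the `even rules' principle, \cite[\S1.7]{DM}). A sum involving $x^1,x^2,\dots$ runs over all ways to cut $x_1,\dots,x_k$ into consecutive, possibly empty, subwords.
\end{notation}

The normalised Hochschild complex $CC_*(A)$ is spanned by words $x=x_0[x_1|\dots|x_k]$, modulo those with $x_i=\one$ for some $i\ge1$. The Hochschild and Connes differentials are
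\[
\delta x=\sum x_0[x^1|\m(x^2)|x^3]+\sum\m(x^3,x_0,x^1)[x^2],\qquad Bx=\sum\one[x^2|x_0|x^1].
\]
The Getzler-Gauss-Manin connection (\cite{Ge}, \cite[Definition 3.32]{She}) is
\begin{equation}\label{eq:ggm}
\nabla_v=v-u^{-1}\iota_v-B_v,\qquad \iota_vx=\sum\m\big(x^3,v(\m)(x^4),x^5,x_0,x^1\big)[x^2].
\end{equation}
All we need to know about $B_vx$ is that it is a sum of words $\one[\cdots]$ with non-empty bracket.

\begin{defi}[{\cite[Section 2]{H2}}]
\emph{Relative cyclic homology} $HC^-_*(A,L)$ is the homology of $R[[u]]\eps\oplus CC_*(A)[[u]]$, with differential $d^-\eps=\one$ and $d^-x=(\delta+uB)x$. The connection is extended by
\begin{equation}\label{eq:relggm}
\nabla_v\eps=-u^{-1}v(c)\eps,\qquad\nabla_{\partial_u}=\frac{Gr}{2u}-\frac{\nabla_E}{u}.
\end{equation}
Here $Gr$ multiplies by the total degree, where $|x|=\sum|x_i|-k$, $|u|=2$ and $|\eps|=-1$.
\end{defi}

\section{Technical setup}\label{sec:setup}

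\subsection{Regularity assumptions}

Let $X$ be a closed symplectic manifold of dimension $2n$ with a tame almost complex structure $J$, and let $L$ be a closed Lagrangian as in Theorem \ref{thm:main}. Let $w_{\mathfrak s}\in H^2(X;\ZZ/2)$ be the class of its relative spin structure. We write $\MM_{l+1}(\beta)$ for the space of stable spheres with $l+1$ marked points, and $\MM_{k+1,l}(\beta)$ for the space of stable disks with anticlockwise boundary points $z_0,\dots,z_k$ and $l$ interior points. The latter has dimension $n+\mu(\beta)+k+2l-2$, and $\mu(\beta)$ is even. The evaluation maps are $ev_j$, $evb_i$ and $evi_j$.

\begin{assumptions}\label{assumptions}
The spaces $\MM_{l+1}(\beta)$ and $\MM_{k+1,l}(\beta)$ are smooth orbifolds with corners, and $ev_0$ and $evb_0$ are proper submersions.
\end{assumptions}

As in \cite{ST2,H1,H2}, the smooth structures are understood to be those given by gluing. That is, the gluing parameters of the nodes are part of a system of local coordinates, and the forgetful maps to moduli spaces of stable curves are smooth. In particular, nodal disks have measure zero. We use the orientation and integration conventions of \cite{ST1}, which follow \cite[Chapter 8]{FOOO}, and the following standard facts.

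\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{Boundary points.} Cyclically relabelling $k+1$ boundary points by one step changes the orientation by $(-1)^k$. For $k\geq-1$, the locus of smooth disks in $\MM_{k+2,l}(\beta)$ is oriented as $\MM_{k+1,l}(\beta)$ times the arc in which $z_{k+1}$ moves, traversed clockwise.

\item\label{M2} \emph{Disk bubbles} \cite[Proposition 2.9]{ST1}. For $k\ge0$, the boundary faces of $\MM_{k+1,l}(\beta)$ are the fibre products $\MM_{k_1+1,l_1}(\beta_1)\times_L\MM_{k_2+1,l_2}(\beta_2)$, over all distributions of $\beta$ and of the marked points. Here $k_1+k_2=k+1$, and $z_i$ on the first factor is glued to $z_0$ on the second. The boundary and fibre product orientations differ by $(-1)^{k_2(k_1-i)+i+n}$.

\item\label{M3} \emph{Sphere bubbles} (\cite[Appendix C]{H1}; compare \cite[Lemma B.10]{She2}). The zero locus of the complex gluing parameter $\tau$ of an interior node is a fibre product $\MM_{k+1,l_1+1}(\beta_1)\times_X\MM_{l_2+1}(\beta_2)$. When it is co-oriented by $\tau$, its orientation differs from the fibre product orientation by $(-1)^{w_{\mathfrak s}(\beta_2)}$.

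\item\label{M4} \emph{Divisors} \cite[Proposition 3.9]{ST1}. Let $\nu$ be a closed $2$-form with $\nu|_L=0$. Inserting $\nu$ at a new interior point multiplies the degree $\beta$ part of a $\q$-operation by $\int_\beta\nu$.
\end{enumerate}

Integrals are left $R$-linear, so Stokes' theorem reads $\int_Md\Omega=(-1)^{\dim M+|\Omega|+1}\int_{\partial M}\Omega$, with $|\Omega|$ the total degree. Fibre integration satisfies $\pi_*(\pi^*\Omega\wedge\Omega')=\Omega\wedge\pi_*\Omega'$.

\subsection{The $\q$-operations and bounding cochains}

Put $T^\beta=hol(\partial\beta)Q^{\omega(\beta)}e^{\mu(\beta)/2}$. For inputs of the parities fixed above, the operations of \cite{ST1}, in the sign convention of \cite{H2}, are
\[
\q(x_1,\dots,x_k;\eta_1,\dots,\eta_l)=(-1)^k\sum_\beta T^\beta(evb_0)_*\Big(\bigwedge_j evi_j^*\eta_j\wedge evb_1^*x_k\wedge\dots\wedge evb_k^*x_1\Big),
\]
with the extra term $dx_1$ when $(k,l)=(1,0)$. Note that $x_1,\dots,x_k$ appear in \emph{clockwise} order. For a form $\sigma$ on the moduli spaces, set
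\begin{equation}\label{eq:I}
I^0(\sigma;x)=(-1)^k\sum_\beta T^\beta\int_{\MM_{k+1,l}(\beta)}\sigma\wedge evb_0^*x_0\wedge evb_1^*x_k\wedge\dots\wedge evb_k^*x_1 .
\end{equation}
Each form on $X$ occurring in $\sigma$ is pulled back at an interior point of its own. The point carrying $\eta$ will be called $w$. We allow $k=-1$, in which case $x$ is the empty word $\varnothing$. By \ref{M1}, the integral \eqref{eq:I} is unchanged when the word is rotated and $\sigma$ is relabelled accordingly.

A \emph{bounding pair} consists of $b\in A^*(L;R)$ of degree $1$ and a closed $\ga\in A^*(X;R)$ of degree $2$, both of positive valuation, such that $\qb$ without inputs equals $c\one$. Here $\qb$ is obtained from $\q$ by inserting any number of copies of $b$ in all gaps between boundary points, and $t$ copies of $\ga$ with coefficient $1/t!$ for all $t\geq 0$. The same insertions turn $I^0$ into $I$, with the convention that $\varnothing$ becomes
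\begin{equation}\label{eq:empty}
\varnothing+\sum_{s\ge1}\frac1s\,\underbrace{b[b|\dots|b]}_{s\text{ letters}}.
\end{equation}
The Fukaya algebra $A$ has operations $\m=\qb$ without interior inputs \cite[Theorem 1]{ST1}. In the notation of \cite{H2},
\[
I(\eta;x)=\int_Lx_0\wedge\qb(x_1,\dots,x_k;\eta)=\langle\eta,\OC^-(x)\rangle,\qquad I(\eta;\varnothing)=-\qb_{-1,1}(\eta).
\]
The quantum product is
\[
\xi\star\eta=\sum_{\beta,t}\frac{(-1)^{w_{\mathfrak s}(\beta)}T^\beta}{t!}(ev_0)_*\Big(ev_1^*\xi\wedge ev_2^*\eta\wedge\bigwedge_{j=3}^{t+2}ev_j^*\ga\Big).
\]

Fix a closed $2$-form $C_1$ which vanishes on $L$ and represents $\mu/2$. Given a derivation $v$, put
\[
\xi=v(\ga)+e^{-1}v(e)\,C_1.
\]
By the product rule and \ref{M4}, differentiating along $v$ amounts to adding one marked point $p$, which is either an interior point carrying $\xi$ or a boundary point carrying $v(b)$. Accordingly, for a form $\rho$ on the moduli spaces with this additional point, define
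\[
I_v(\eta\rho;x)=I(\eta\rho\wedge evi_p^*\xi;x)+\sum I\big(\eta\rho;x_0[x^1|v(b)|x^2]\big).
\]
For $x=\varnothing$ the second term is $I(\eta\rho;v(b))$. We then have
\begin{gather}
v(\m)(x_1,\dots,x_k)=\qb(x_1,\dots,x_k;\xi)+\sum\m(x^1,v(b),x^2),\label{eq:vm}\\
vI(\eta;x)-I(v\eta;x)-I(\eta;vx)=I_v(\eta;x).\label{eq:vI}
\end{gather}
In particular $I_v(\eta;\varnothing)=-v(\qb_{-1,1})(\eta)$.

\subsection{Angles}\label{sec:angles}

Let $p$ be a marked point other than $w$ and $z_0$. On a smooth disk normalised by $w=0$ and $z_0=1$, let $\zeta_p$ be the position of $p$. This is a cross-ratio of $p,z_0,w,\bar w$ on the doubled curve, so it extends smoothly to all stable disks. Put
\[
\theta_p=-\frac1{2\pi}\,d\arg\zeta_p .
\]
If $p$ is a boundary point, then $\theta_p=df_p$, where $2\pi f_p$ is the clockwise angle from $z_0$ to $p$. The function $f_p$ is the forgetful map to $\MM_{2,1}=[0,1]$. By a \emph{weight} we mean one of the forms $1$, $f_p$, $\theta_p$. A letter sitting at $p$ is called \emph{marked}, and is never normalised away.

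On a boundary face, call the factor not containing $w$ the \emph{bubble}. The cross-ratio is computed by collapsing the bubble to the node. So weights restrict to faces as follows.
\begin{itemize}
\item If $p$ is not on the bubble, the weight is the same weight on the other factor.
\item If $p$ is on the bubble and $z_0$ is not, the node takes the place of $p$.
\item If both are on the bubble, then $\zeta_p=1$ and $\theta_p=0$. For a boundary point $p$, we have $f_p=1$ if $p$ precedes $z_0$ in clockwise order from the node, and $f_p=0$ otherwise.
\end{itemize}

\begin{nlemma}\label{lem:residue}
The form $\theta_p$ is integrable. Stokes' theorem holds for its products with smooth forms, if $d\theta_p$ is understood as a current. For $x\ne\varnothing$,
\[
I_v(\eta\,d\theta_p;x)=-I(\xi\star\eta;x).
\]
\end{nlemma}
\begin{proof}
For a boundary point $p$, the form $\theta_p$ is smooth and closed. Let $p$ be interior. On the moduli space of stable curves, the cross-ratio $\zeta_p$ vanishes exactly on the divisors where a node separates $\{w,p\}$ from $\{z_0,\bar w\}$, and it vanishes there to first order \cite{Keel}. Such a node separates $w$ from $\bar w$, so it is an interior node. Locally, if $\tau_1,\dots,\tau_r$ are the gluing parameters of these nodes,
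\[
\theta_p=-\frac1{2\pi}\sum_jd\arg\tau_j+(\text{a smooth closed form}).
\]
The first two claims now follow from the formula $d(d\arg\tau)=2\pi[0]$ on $\CC$, which also gives $d\theta_p=-\sum_j[\tau_j=0]$. Thus $-d\theta_p$ is integration over those fibre products in \ref{M3} which have $w$ and $p$ on the sphere factor. Integrating out that factor, with the sign in \ref{M3}, inserts $\xi\star\eta$ at the node.
\end{proof}

\begin{nlemma}\label{lem:stokes}
For a weight $\rho$ and a word $x\neq\varnothing$,
\[
I(d(\eta\rho);x)+(-1)^{|\rho|}I(\eta\rho;\delta x)=0 .
\]
In each term of $\delta x$, the operation $\m$ is regarded as a bubble, and $\rho$ is restricted by the rules above. The identity also holds with an additional interior point carrying $\xi$, provided we include the terms in which the bubble is $\qb(\,\cdot\,;\xi)$.
\end{nlemma}
\begin{proof}
We prove the identity for $I^0$, with any number of additional closed even interior inputs distributed over the two factors. The lemma follows by summing over insertions of $b$ and $\ga$. After multiplying by an odd constant, we may take $\rho$ to be even. The integrand $\Omega$ of \eqref{eq:I} then has parity $k+1$, so
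\[
(-1)^k\int_{\MM}d\Omega=(-1)^{k+n}\int_{\partial\MM}\Omega .
\]
By linearity, if the form at $z_i$ is even rather than odd, the sign in \eqref{eq:I} becomes $(-1)^{k+i}$. So the left side gives $I^0(d(\eta\rho);x)$, together with those terms of $I^0(\eta\rho;\delta x)$ in which the operation is $d$.

On a face \ref{M2}, integrate out the second factor. Moving its $k_2$ odd forms to the right, past $k_1-i$ others, cancels $(-1)^{k_2(k_1-i)}$. The sign that remains is $(-1)^{k+i}=-(-1)^{k_1+i}(-1)^{k_2}$. Hence the face contributes minus the integral \eqref{eq:I} for the word $x_0[x^1|\q(x^2)|x^3]$, with $\eta\rho$ placed on the factor containing $w$.

If $w$ is on the first factor, this word is a term of the first sum in $\delta x$. Otherwise, write $y$ for the even form obtained by integrating out the second factor. Rotating the word $x_0[x^1|y|x^3]$ turns the integral into
\[
\int_Ly\wedge\q(x^3,x_0,x^1)=I^0\big(\eta\rho;\q(x^3,x_0,x^1)[x^2]\big),
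\]
which comes from the second sum in $\delta x$.
\end{proof}

\begin{nlemma}\label{lem:unit}
Let $\rho$ be a weight, and set $B\varnothing=\one$.
\begin{enumerate}[label=(\alph*)]
\item $I(\eta\rho;x)$ and $I_v(\eta\rho;x)$ vanish if an unmarked letter $x_i$ with $i\ge1$ equals $\one$.
\item If $\rho$ is $1$ or $f_p$, then $I(\eta\rho;\one[\cdots])=0$ for a non-empty bracket. Also $I(\eta;\one)=\int_L\eta$.
\item $I_v(\eta\theta_p;Bx)=I_v(\eta;x)$ for every word $x$, including $x=\varnothing$.
\end{enumerate}
\end{nlemma}
\begin{proof}
Restrict to smooth disks, and integrate along the map $\pi$ which forgets the point carrying $\one$. In (a) and (b) the integrand has no component along the fibres of $\pi$, so the integral is zero. The only space on which $\pi$ is undefined is $\MM_{1,1}(0)=L$, which contributes $\int_L\eta$ to $I(\eta;\one)$.

For (c), consider $I^0(\eta\theta_p;\one[x_0|\dots|x_k])$ with $k\ge-1$, possibly with further even interior inputs. Move $\theta_p$ to the right end of the integrand, and relabel so that $z_0$ becomes the last boundary point. Each step costs $(-1)^{k+1}$. The integral is therefore $(-1)^{k+1}\int\pi^*\Omega\wedge\theta_p$, where $\Omega$ is the unweighted integrand of the cyclic word $x_0\cdots x_k$. The forgotten point moves in the gap between $x_k$ and $x_0$. Let $2\pi\ell$ be the angle of this gap, with $\ell=1$ if $k=-1$. As the point crosses the gap clockwise, $\theta_p$ integrates to $-\ell$. By \ref{M1},
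\[
I^0(\eta\theta_p;\one[x_0|\dots|x_k])=I^0(\eta\ell;x_0[x_1|\dots|x_k]).
\]
Apply this to the words with $b$ and $v(b)$ inserted. On the left side of (c), the unit appears once in each gap of each such cyclic word, and the numbers $\ell$ add up to $1$. The one exception is the word consisting of $s$ copies of $b$, which arises for $x=\varnothing$. There the unit appears in just one of the $s$ gaps. Rotation permutes these gaps transitively, so we obtain the factor $1/s$ in \eqref{eq:empty}.
\end{proof}

\section{The relative quantum TE-structure}\label{sec:quantum}

Let $C(\mathfrak i)=R[-n-1]\oplus A^*(X;R)$, with differential $d(g,\eta)=\big((-1)^{|\eta|}\int_L\eta,\,d\eta\big)$.

\begin{defi}[\cite{ST2}, {\cite[Section 4]{H2}}]
\emph{Relative quantum cohomology} is $QH^*(X,L;R)=H^*(C(\mathfrak i))$. Its sign-twisted connection is
\begin{equation}\label{eq:qconn}
\nabla^*_v(g,\eta)=(vg,v\eta)+u^{-1}\Big(v(c)g-v(\qb_{-1,1})(\eta),\ \xi\star\eta\Big),\qquad\nabla^*_{\partial_u}=\frac{Gr}{2u}-\frac{\nabla^*_E}{u},
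\end{equation}
where $Gr$ multiplies by the total degree minus $n$. \emph{Relative quantum homology} $QH_*(X,L;R)[[u]]$ is the $R[[u]]$-linear dual, with the dual connection.
\end{defi}

The flatness of \eqref{eq:ggm} and \eqref{eq:qconn} is due to \cite{Ge} and \cite{ST2}, and plays no role below.

\begin{remark}\label{rem:sign}
In \cite[Section 4.1]{H2} the term $v(c)g$ is printed with the opposite sign. The sign in \eqref{eq:qconn} is the one for which $\nabla^*_v$ commutes with $d$, as we check in \eqref{eq:descends}. It is also the sign which induces the connection on $R[[u]]$ in \cite[Theorem 1.9]{H2}. In that statement the factor $u^{-1}$ in front of $v(c)$ is omitted, although it is present in \cite[Section 2]{H2}.
\end{remark}

\section{The relative cyclic open-closed map}\label{sec:oc}

\subsection{Construction}

\begin{defi}[{\cite[Definition 5.3]{H2}}]
For $z=(g,\eta)\in C(\mathfrak i)$ of even degree, the \emph{relative open-closed pairing} is
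\[
\langle z,a\eps+x\rangle=I(\eta;x)-ag,
\]
extended $R[[u]]$-bilinearly.
\end{defi}

This is well defined on normalised chains by Lemma \ref{lem:unit}(a). It satisfies $\langle dz,y\rangle+\langle z,d^-y\rangle=0$. For a word $y=x$, this follows from Lemma \ref{lem:stokes} with $\rho=1$ and from $I(\eta;Bx)=0$. For $y=\eps$ it says that $I(\eta;\one)=\int_L\eta$. So the pairing descends to homology, and we set $\OC^-_L(y)=\langle\,\cdot\,,y\rangle$.

\subsection{The homotopy}

Let $D_vx=\sum x_0[x^1|v(\m)(x^2)|x^3]$, where the output of $v(\m)$ is the marked letter.

\begin{defi}
The \emph{homotopy} is $H=G+K$, where
\[
G(\eta;x)=I_v(\eta\theta_p;x),\qquad K(\eta;x)=I(\eta f_p;D_vx).
\]
\end{defi}

Both terms are defined on normalised chains, by Lemma \ref{lem:unit}(a) and because $v(\m)$ vanishes when one of its inputs is $\one$.

\begin{nprop}\label{prop:homotopy}
For $x\in CC_*(A)$ we have
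\begin{align}
I(\xi\star\eta;x)-I(\eta;\iota_vx)&=H(d\eta;x)-H(\eta;\delta x),\label{eq:H1}\\
I_v(\eta;x)&=H(\eta;Bx).\label{eq:H2}
\end{align}
The second identity also holds for $x=\varnothing$, where it reads
\begin{equation}\label{eq:H3}
H(\eta;\one)=-v(\qb_{-1,1})(\eta).
\end{equation}
\end{nprop}
\begin{proof}
Lemma \ref{lem:unit}(b) gives $K(\eta;Bx)=0$, so \eqref{eq:H2} and \eqref{eq:H3} are Lemma \ref{lem:unit}(c).

Next, apply Lemma \ref{lem:stokes} to the integrals defining $G$. The terms in which $p$ is not on the bubble add up to $G(\eta;\delta x)$. In the other terms, the bubbles containing $p$ add up to $v(\m)$, by \eqref{eq:vm}. The weight of such a term is zero if the bubble contains $x_0$, and otherwise it is $df$ at the node. With Lemma \ref{lem:residue}, we obtain
\begin{equation}\label{eq:G}
G(d\eta;x)-I(\xi\star\eta;x)-G(\eta;\delta x)-I(\eta\,df_p;D_vx)=0 .
\end{equation}

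Now apply Lemma \ref{lem:stokes} to the integrals defining $K$. Consider first the terms of $\delta D_vx$ in which $\m$ takes both $x_0$ and the marked letter as inputs. Their weight is $1$ if the marked letter precedes $x_0$, and $0$ otherwise. By \eqref{eq:ggm} they contribute $I(\eta;\iota_vx)$. The remaining terms add up to $-D_v\delta x$, as words with a marked letter. Indeed, the odd operations $\m$ and $v(\m)$ anticommute when they act on disjoint subwords, and the derivative of the $A_\infty$-relation is
\[
\sum\m\big(x^1,v(\m)(x^2),x^3\big)=-\sum v(\m)\big(x^1,\m(x^2),x^3\big).
\]
Therefore
\begin{equation}\label{eq:K}
K(d\eta;x)+I(\eta\,df_p;D_vx)+I(\eta;\iota_vx)-K(\eta;\delta x)=0 .
\end{equation}
The sum of \eqref{eq:G} and \eqref{eq:K} is \eqref{eq:H1}.
\end{proof}

Take $x=\one$ in \eqref{eq:H1}. Since $\delta\one=0$ and $\iota_v\one=v(c)\one$, equation \eqref{eq:H3} gives
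\begin{equation}\label{eq:descends}
\int_L\xi\star\eta=v(c)\int_L\eta-v(\qb_{-1,1})(d\eta).
\end{equation}
Together with $d(\xi\star\eta)=\xi\star d\eta$, this says that \eqref{eq:qconn} commutes with $d$.

\subsection{Compatibility with the TE-structures}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $H$ linearly in $u$, and put $H(\eta;\eps)=0$. For $z=(g,\eta)$ and a relative chain $y$, we claim that
\begin{equation}\label{eq:main}
\langle\nabla^*_vz,y\rangle+\langle z,\nabla_vy\rangle-v\langle z,y\rangle=u^{-1}\big(H(d\eta;y)-H(\eta;d^-y)\big).
\end{equation}
Both sides are $R[[u]]$-linear in $y$. For a word $y=x$, Lemma \ref{lem:unit}(b) gives $I(\eta;B_vx)=0$. By \eqref{eq:vI}, the left side is then
\[
u^{-1}\big(I(\xi\star\eta;x)-I(\eta;\iota_vx)\big)-I_v(\eta;x),
\]
and the claim follows from \eqref{eq:H1} and \eqref{eq:H2}. For $y=\eps$ the terms involving $g$ cancel. The left side is $u^{-1}v(\qb_{-1,1})(\eta)$, and the claim is \eqref{eq:H3}.

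The right side of \eqref{eq:main} vanishes when $z$ and $y$ are closed. So $\OC^-_L$ commutes with $\nabla_v$ for every $v$, including $v=E$. The dimension formula shows that $I(\eta;x)$ has degree $(|\eta|-n)+|x|$. Also $Gr$ acts by $1$ on $(1,0)$ and by $-1$ on $\eps$. Hence
\[
\langle Gr\,z,y\rangle+\langle z,Gr\,y\rangle=(2u\partial_u+2E)\langle z,y\rangle .
\]
Divide this by $2u$, and subtract $u^{-1}$ times \eqref{eq:main} for $v=E$. For closed $z$ and $y$ the result is
\[
\langle\nabla^*_{\partial_u}z,y\rangle+\langle z,\nabla_{\partial_u}y\rangle=\partial_u\langle z,y\rangle .
\]
Thus $\OC^-_L$ is a morphism of TE-structures.

Finally, let $[L]=0$. The lower row of \eqref{eq:diagram} is dual to the exact sequence
\[
0\to R\to QH^*(X,L;R)\to QH^*(X;R)\to0,
\]
whose first map sends $1$ to $\kappa=(-1,0)$. The upper row is induced by $x\mapsto x$ and $a\eps+x\mapsto a$. The squares commute because $\langle(g,\eta),x\rangle=I(\eta;x)$ and $\langle\kappa,\eps\rangle=1$. The connection on $R[[u]]$ is read off from \eqref{eq:relggm}, using $E(c)=c$.
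\end{proof}

The identities above hold on chains. They therefore persist after inverting $Q$, and after setting $e=1$ (keeping $\partial_u$ and the derivations with $v(e)=0$).

\begin{remark}\label{rem:exact}
The lower row of \eqref{eq:diagram} is exact when $[L]=0$. The upper row is exact if and only if $[\one]=0$ in $HC^-_*(A)$, which is the condition under which it is introduced in \cite[Section 2]{H2}. This condition does not follow from $[L]=0$. Over the Novikov ring, reducing modulo elements of positive valuation and evaluating at a point of $L$ shows that $[\one]\ne0$.
\end{remark}

\section{Open Gromov-Witten invariants}\label{sec:ogw}

Let $X$ be a Calabi-Yau $n$-fold with rational K\"ahler class, and let $L$ be a null-homologous brane with vanishing Maslov class. We work over $\CC((q))$, without bulk deformation. Assumptions \ref{assumptions} fail here, so this section is conditional, as is \cite[Section 6.3]{H2}. We assume the following.
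\begin{itemize}
\item The relative quantum connection and the invariants of \cite{ST2} are defined for $(X,L)$, and satisfy the divisor axiom.
\item Theorem \ref{thm:main} holds with $Fuk(X)$ in place of $A$, including the direction $q\partial_q$, for which $\xi=\omega$. This is \cite[Conjecture 1.8]{H2}.
\item The map $\OC^-$ is an isomorphism of polarised variations of Hodge structures. This is the setting of \cite{GPS}, and is implicit in \cite{H2}.
\end{itemize}

Write $\mathcal H^j$ for the degree $j$ cohomology of $C(\mathfrak i)$ with complex coefficients. Put $\W=\mathcal H^*((q))$ and $\V=H^*(X;\CC)((q))$. Apply the five lemma to \eqref{eq:diagram}, dualise, and set $u=1$. We find that $(Fuk(X),L)$ determines the extension
\[
0\to\CC((q))\kappa\to\W\to\V\to0,
\]
together with its connection and its Hodge filtration, whose steps are the parts of degree at most $j$. The connection is $q\partial_q+\mathcal A(q)$, where $\mathcal A$ is a power series which raises degree by two. Its constant term is $N(g,\eta)=(0,\omega\wedge\eta)$. By the hard Lefschetz theorem,
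\begin{equation}\label{eq:HL}
\mathcal H^{n+1}=\CC\kappa\oplus N\mathcal H^{n-1},\qquad\mathcal H^j=N\mathcal H^{j-2}\quad\text{for }j>n+1 .
\end{equation}
Let $P:\mathcal H^{n+1}\to\CC$ be the coefficient of $\kappa$. Equivalently, $P(g,\eta)=(-1)^n\int_C\eta-g$, where $C$ is the canonical bounding chain of \cite{H2}: it satisfies $\partial C=L$, and $\int_C\omega\wedge\eta=0$ for all $\eta\in H^{n-1}(X)$.

For $\eta\in H^{n-1}(X;\CC)=\mathcal H^{n-1}$, the invariant $OGW_{\star,0}(\eta)\in q\CC[[q]]$ is obtained by applying $P$ to the class $(-\q^b_{-1,1}(\eta),\q_{\emptyset,1}(\eta))$, where $\q_{\emptyset,1}$ is the sphere operation with one input. By the divisor axiom, $q\partial_q$ of this class is $(\mathcal A-N)\eta$. Hence
\begin{equation}\label{eq:ogw}
q\partial_q\,OGW_{\star,0}(\eta)=P(\mathcal A\eta).
\end{equation}

\begin{nlemma}\label{lem:flat}
There is a flat functional $h:\W\to\CC((q))$ with $h(\kappa)=1$. Every such $h$ restricts to $P$ on $\mathcal H^{n+1}$.
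\end{nlemma}
\begin{proof}
Flatness means that $q\partial_qh(a)=h(\mathcal Aa)$ for all $a\in\mathcal H^*$. To construct $h$, take $h=0$ in degrees above $n+1$ and $h=P$ in degree $n+1$. In lower degrees, solve the flatness equation for $h(a)\in q\CC[[q]]$ by descending induction. This is possible because $h(\mathcal Aa)$ has constant term $h(Na)|_{q=0}=0$.

Conversely, let $h$ be flat, and suppose that it vanishes on $\mathcal H^{j+2}$. Then it takes constant values on $\mathcal H^j$. For $a\in\mathcal H^{j-2}$, the constant term of the flatness equation gives $h(Na)=0$. By \eqref{eq:HL} and descending induction, $h$ vanishes in degrees above $n+1$ and equals $h(\kappa)P$ in degree $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ogw}]
By \cite[Lemma 3.4]{GPS}, the variation of Hodge structures $\V$ determines its grading and its subspace of constants, and hence determines $H^{n-1}(X;\CC)\subset\V$. Since $\kappa$ has degree $n+1$, each $\eta$ in this subspace has a unique lift to the same step of the Hodge filtration of $\W$. Choose any $h$ as in Lemma \ref{lem:flat}. By \eqref{eq:ogw},
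\[
q\partial_qh(\eta)=h(\mathcal A\eta)=P(\mathcal A\eta)=q\partial_q\,OGW_{\star,0}(\eta).
\]
So $OGW_{\star,0}(\eta)$ is the series $h(\eta)$ with its constant term removed.
\end{proof}

\end{document}
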